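\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumpt}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\RR{{\mathbb R}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cM{{\mathcal M}}
\newcommand\cS{{\mathcal S}}

\begin{document}
\title{Domination by sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
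For every space $X$ and every $k\geq1$ we determine the rational homology
classes of $X$ which are carried by $S^k$-bundles whose fibres are
null-homotopic in $X$. For odd $k$ they are the classes which vanish in
the $k$-th Postnikov section. For even $k$ this is false, and the answer
involves the fibre square of $X$ over that section. It follows that every
rationally inessential closed manifold is dominated by a circle bundle,
which extends a theorem of Kotschick and Neofytidis from dimension three
to all dimensions, and that every $k$-connected closed manifold is
dominated by a linear $S^k$-bundle. As an application, every
$2$-connected closed manifold of even dimension is dominated by a
symplectic manifold with a Hamiltonian circle action.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\subsection{A view on sphere bundles with a circle action}
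To weigh a column of air one does not need to know what happens inside
it. It is enough to read a barometer at the bottom and at the top. A
rotating sphere behaves in a similar way: an integral over the sphere can
be recovered from two readings taken at the poles.

More precisely, let $\pi\colon E\to Y$ be the sphere bundle obtained by
adding a point at infinity to each fibre of a complex vector bundle with
Euler class $e$. For a cohomology class $y$ on $E$, with restrictions
$y_0$ and $y_\infty$ to the zero section and to the section at infinity,
one has (see Lemma \ref{poles})
\begin{equation}\tag{P}\label{eqP}
e\cdot\pi_*y=y_0-y_\infty .
\end{equation}
We apply this identity to the universal family of spheres in a space $X$,
on which the circle acts by rotating the source. If the two poles can be
moved independently enough, then the right hand side of \eqref{eqP} is
not zero. In that case the fibre integral is not zero either, and some
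finite dimensional family of spheres sweeps out a non-trivial homology
class of $X$. Our main task is to decide how freely the poles can move.

\subsection{Motivation and contents of the paper}
A closed oriented manifold $E$ \emph{dominates} a manifold $M$ of the same
dimension if there is a map $E\to M$ of non-zero degree. Following a
suggestion of Gromov \cite{Gr}, Kotschick and L\"oh \cite{KL} studied
which manifolds are dominated by products. The companion problem, which
manifolds are dominated by circle bundles, was solved in dimension three
by Kotschick and Neofytidis \cite{KN}. Their answer includes all
\emph{rationally inessential} three-manifolds, that is, those whose
fundamental class vanishes in $H_*(B\pi_1;\QQ)$.

In higher dimensions the problem has, to our knowledge, remained open
even for simply connected manifolds. These are dominated by products with
a circle in dimensions four and five \cite{KL,Ne}. The proofs rest on
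classification theorems and explicit maps. In high dimensions there is no
such classification, and some simply connected manifolds have no self-map
of degree greater than one \cite{AL,CL}. We prove the following; see
Corollaries \ref{cor-connected} and \ref{cor-circle}.

\par\bigskip\noindent{\bf Theorem.} {\it Let $M$ be a closed connected
oriented manifold of positive dimension.
\begin{enumerate}[leftmargin=*]
\item If $M$ is rationally inessential, for instance simply connected,
then it is dominated by a principal circle bundle. The converse holds
when no finite index subgroup of $\pi_1(M)$ has a central element of
infinite order.
\item If $M$ is $k$-connected, $k\geq1$, then it is dominated by a linear
$S^k$-bundle. For every $k$ this fails for some $(k-1)$-connected
manifold.
\end{enumerate}}
\par\bigskip

Both parts come from our main technical result, Theorem \ref{main}, which
solves Steenrod's realization problem for sphere bundles with
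null-homotopic fibres. Let $X$ be any connected CW complex and let
$X\to X_k$ be its $k$-th Postnikov section. The classes carried by such
$S^k$-bundles span
\begin{enumerate}[leftmargin=*]
\item the kernel of $H_*(X;\QQ)\to H_*(X_k;\QQ)$, if $k$ is odd;
\item the image of the difference of the two projections
$H_*(X\times_{X_k}X;\QQ)\to H_*(X;\QQ)$, if $k$ is even.
\end{enumerate}
The distinction is real. For every even $k$ we construct a manifold whose
fundamental class vanishes in the $k$-th Postnikov section, and which is
not dominated by any $S^k$-bundle at all (Example \ref{ex-even}).

The proof uses a localization theorem for spaces of spheres, established
in Section \ref{sec-loc}. For $k=1$ this is in substance Goodwillie's
theorem on free loop spaces \cite{Go}, and the model we use is then the
one of Vigu\'e-Poirrier and Burghelea \cite{VB}. Zhao \cite{Zha} and Zhou
\cite{Zho} used Goodwillie's theorem to construct higher dilations for
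cotangent bundles, and the vanishing of constant loops which we need for
$k=1$ underlies their results as well. We give a direct proof for spheres
of all odd dimensions, and we reduce the even dimensions to it through
\eqref{eqP}. Section \ref{sec-class} contains the classification and the
examples, and Section \ref{sec-proof} contains the proof. Section
\ref{sec-appl} gives applications to Hamiltonian circle actions and to
Gromov's functorial semi-norms.

\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item Homology and cohomology have rational coefficients unless stated
otherwise. Manifolds are smooth, closed, connected and oriented. Spaces
are compactly generated.
\item $T$ is the circle group, $BT=\CC\PP^\infty$ and $H^*(BT)=\QQ[z]$.
For a $T$-space $\Phi$ we write $\Phi_T=\Phi\times_TET$. The class $z$
acts on $H_*(\Phi_T)$ by cap product, with degree $-2$.
\item $V$ is a complex representation of $T$ with $V^T=0$, of dimension
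$j\geq1$. Its Euler class $e$ is a non-zero multiple of $z^j$. For any
representation $W$, $S(W)$ is its unit sphere.
\item For a map $A\to B$, the homology $H_*(B,A)$ is formed with the
mapping cylinder.
\end{itemize}

\section{Preliminaries}
\subsection{Postnikov sections}
Let $X$ be a connected CW complex and $k\geq1$. Its $k$-th Postnikov
section $\rho\colon X\to X_k$ induces isomorphisms on $\pi_i$ for
$i\leq k$, and $\pi_i(X_k)=0$ for $i>k$. Replacing $X$ by a homotopy
equivalent space, we assume that $\rho$ is a fibration. Its fibres are
$k$-connected. We put
$$X^{[2]}=X\times_{X_k}X,$$
with projections $p_1,p_2\colon X^{[2]}\to X$. A manifold $M$ is
\emph{rationally $k$-inessential} if $\rho_*[M]=0$. For $k=1$ we have
$M_1=B\pi_1(M)$, and this is the usual notion.

We recall that a map $f\colon E\to M$ of non-zero degree is injective on
rational cohomology, and that $f_*\pi_1(E)$ has finite index in
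$\pi_1(M)$.

\subsection{Sphere bundles}
An oriented $S^k$-bundle $\pi\colon E\to Y$ has an exact Gysin sequence
\begin{equation}\label{gysin}
H_{n-k}(Y)\xrightarrow{\ \pi^!\ }H_n(E)\xrightarrow{\ \pi_*\ }H_n(Y)
\longrightarrow H_{n-k-1}(Y).
\end{equation}
The transfer $\pi^!$ is natural for bundle maps. It is dual to the fibre
integral, which we also denote by $\pi_*$. If $Y$ is a manifold then
$\pi^![Y]=[E]$. For even $k$ the rational Euler class is zero. In that
case the last arrow in \eqref{gysin} vanishes, and $H^*(E)$ is a free
$H^*(Y)$-module on $1$ and a class $s$ with $\pi_*s=1$.

\begin{lemma}\label{poles}
Let $\pi\colon E\to Y$ be the fibrewise one-point compactification of a
complex vector bundle with Euler class $e$. Then \eqref{eqP} holds for
every $y\in H^*(E)$.
\end{lemma}
\begin{proof}
The class $y-\pi^*y_\infty$ vanishes on the section at infinity. So it
equals $\tau\cdot\pi^*y'$, where $\tau$ is the Thom class. Fibre
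integration gives $y'=\pi_*y$. Restriction to the zero section gives
$y_0-y_\infty=e\cdot y'$.
\end{proof}

\subsection{Families of spheres}
\begin{defi}\label{def-ruled}
A \emph{$k$-ruled cycle} in $X$ is a map $f\colon E\to X$, where $E$ is
the total space of an oriented $S^k$-bundle over a manifold $Y$, such
that $f$ is null-homotopic on the fibres. It is \emph{$W$-linear}, for a
real representation $W$ of $T$ of dimension $k+1$, if $E=P\times_TS(W)$
for a principal $T$-bundle $P\to Y$. We denote by
$R^k_n(X)\subset H_n(X)$ the span of the classes $f_*[E]$ of all
$k$-ruled cycles of dimension $n$.
\end{defi}

Let $\cM\subset\Map(S(W),X)$ be a $T$-invariant subspace consisting of
null-homotopic maps. The evaluation $\cM\times S(W)\to X$ is
$T$-invariant. So we get an oriented $S^k$-bundle and a map
\begin{equation}\label{universal}
\pi\colon\cS=(\cM\times S(W))_T\longrightarrow\cM_T,
\qquad \ev\colon\cS\longrightarrow X .
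\end{equation}

\begin{lemma}\label{realize}
For every $b\in H_{n-k}(\cM_T)$, the class $\ev_*\pi^!b$ is a rational
linear combination of classes of $W$-linear $k$-ruled cycles.
\end{lemma}
\begin{proof}
By Thom's theorem \cite{Th}, $b$ is a rational combination of classes
$g_*[Y]$, with $Y$ a manifold and $g\colon Y\to\cM_T$. Let $P\to Y$ be
the pull-back of the principal bundle $\cM\times ET\to\cM_T$; we may take
it to be smooth. Then $E=P\times_TS(W)$ is $g^*\cS$. Let
$\tilde g\colon E\to\cS$ be the bundle map. We have
$\tilde g_*[E]=\pi^!g_*[Y]$. On each fibre, $\ev\circ\tilde g$ is an
element of $\cM$, so it is null-homotopic.
\end{proof}

\section{Localization for spaces of spheres}\label{sec-loc}
In this section $S=S(V)$, a sphere of odd dimension $m=2j-1$. The action
of $T$ on $S$ has no fixed points. We show that, after localization at
$z$, the space of maps from $S$ to an $m$-connected space cannot be
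distinguished from a point.

\subsection{A model}\label{sub-model}
Let $Z$ be a finite $m$-connected CW complex with minimal Sullivan model
$(\Lambda U,d)$, so that $U^i=0$ for $i\leq m$. Let $\bar U$ be a copy of
$U$ with $\deg\bar u=\deg u-m\geq1$. On $\Lambda(U\oplus\bar U)$ define
an odd derivation $\sigma$ by $\sigma u=\bar u$ and $\sigma\bar u=0$.
Extend $d$ by $d\bar u=-\sigma du$. Then $\sigma^2=0$ and
$d\sigma+\sigma d=0$. Put
$$\cA=\QQ[z]\otimes\Lambda(U\oplus\bar U),\qquad D=d-e\sigma .$$
As a complex, $\cA=\QQ[z]\oplus\cA^+$, where
$\cA^+=\QQ[z]\otimes\Lambda^{+}(U\oplus\bar U)$. The following
description is a standard consequence of Haefliger's model for mapping
spaces. We include the proof in the Appendix.

\begin{lemma}\label{model}
There is an isomorphism of $\QQ[z]$-algebras
$H^*(\Map(S,Z)_T)\cong H^*(\cA,D)$.
\end{lemma}

\begin{ex}
Let $Z$ be a sphere of odd dimension greater than $m$. Then $U$ has a
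single generator $u$, and $D(u\bar u^r)=-e\,\bar u^{r+1}$. Hence
$H^*(\cA^+)=\bar u\,\QQ[z,\bar u]/(e)$ is killed by $e$.
\end{ex}

In general a single power of $e$ need not be enough, but there is a bound
which depends only on the degree.

\begin{lemma}\label{nilpotent}
The class $e^i$ annihilates $H^i(\cA^+,D)$.
\end{lemma}
\begin{proof}
Let $\iota$ be the derivation with $\iota\bar u=u$ and $\iota u=0$. The
operator $\sigma\iota+\iota\sigma$ multiplies a monomial in
$U\oplus\bar U$ by its length. So $(\cA^+,\sigma)$ is acyclic. Grade
$\cA^+$ by the number of barred letters. The operator $d$ preserves this
number, and $\sigma$ raises it by one.

Let $y=y_0+\dots+y_r$ be a $D$-cocycle in $\cA^+$, where $y_l$ has $l$
barred letters. We show by induction on $r$ that $e^ry$ is exact. The
component of $Dy$ with $r+1$ barred letters is $-e\sigma y_r$, so
$\sigma y_r=0$. If $r=0$, acyclicity gives $y=0$. If $r>0$, then
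$y_r=\sigma y'$ for some $y'$ with $r-1$ barred letters. The cocycle
$$ey+Dy'=e(y-y_r)+dy'$$
has at most $r-1$ barred letters in each term, and the induction applies
to it. Finally, every $\bar u$ has positive degree, so a cocycle of
degree $i$ has $r\leq i$.
\end{proof}

\begin{defi}
Let $N_*$ be a graded $\QQ[z]$-module on which $z$ has degree $-2$. We
call $N_*$ \emph{negligible} if for every $i$ there is an $r$ such that
$z^r\colon N_{i+2r}\to N_i$ is zero.
\end{defi}

Submodules, quotients and shifts of negligible modules are negligible.
So are extensions. Indeed, first choose $r$ for the submodule in degree
$i$, and then $r'$ for the quotient in degree $i+2r$; the exponent $r+r'$
works for the extension.

\begin{cor}\label{point}
For every $m$-connected space $Z$, the module $H_*(BT,\Map(S,Z)_T)$ is
negligible.
\end{cor}
\begin{proof}
Suppose first that $Z$ is a finite complex. A constant map is a fixed
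point of $\Map(S,Z)$. So the group $H_{i+1}(BT,\Map(S,Z)_T)$ is the
kernel of $H_i(\Map(S,Z)_T)\to H_i(BT)$. By Lemma \ref{model} this kernel
is dual to $H^i(\cA^+)$. By Lemma \ref{nilpotent}, the exponent $r=ji$
works in degree $i+1$. This exponent does not depend on $Z$.

In general, replace $Z$ by a weakly equivalent CW complex with one vertex
and no cells of dimensions $1,\dots,m$. Its finite subcomplexes $Z'$ are
$m$-connected, and every compact subset of $\Map(S,Z)$ lies in some
$\Map(S,Z')$. The uniform bound passes to the direct limit.
\end{proof}

\subsection{Fibrewise localization}
The relative version below is what allows us to treat arbitrary
fundamental groups.

\begin{assumpt}\label{ass}
Let $q\colon\cE\to B$ be a Serre fibration. The circle acts on $\cE$ and
preserves each fibre. Every fibre is $T$-homeomorphic to $\Map(S,Z)$ for
some $m$-connected space $Z$.
\end{assumpt}

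\begin{prop}\label{fibrewise}
Under Assumptions \ref{ass} the following hold.
\begin{enumerate}[leftmargin=*]
\item The map $H_*(\cE_T)\to H_*(B)$ is surjective.
\item Let $X\to\cE$ be a map with values in the fixed point set. If a
class $c\in H_n(X)$ maps to zero in $H_n(B)$, then it maps to zero in
$H_n(\cE_T)$.
\end{enumerate}
\end{prop}
\begin{proof}
A cycle, and a chain which it bounds, involve only finitely many singular
simplices. After pulling back $q$, we may therefore assume that $B$ is a
finite complex. In (2) we may also assume that $X$ is a subcomplex of
$B$, and that $X\to\cE$ is a section over $X$ with values in the fixed
point set. In (1) we put $X=\emptyset$.

Consider the module $N_*=H_*(B\times BT,\cE_T)$. Filter it by the
preimages of the skeleta of $B$. Cap product with $z$ preserves this
filtration. The $p$-th column of the first page of the resulting spectral
sequence is a finite direct sum, indexed by the $p$-cells, of shifted
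copies of the modules $H_*(BT,\Map(S,Z)_T)$. These are negligible by
Corollary \ref{point}. There are finitely many columns, so $N_*$ is
negligible.

The section gives a map $X\times BT\to\cE_T$ over $B\times BT$. Hence it
gives a $\QQ[z]$-linear map
$$\lambda\colon H_*(B,X)\otimes H_*(BT)\longrightarrow N_* .$$
For $a\in H_*(B,X)$ and every $r$ we have
$a\otimes[\mathrm{pt}]=z^r(a\otimes[\CC\PP^r])$. Since $N_*$ is
negligible, $\lambda(a\otimes[\mathrm{pt}])=0$.

If $X=\emptyset$, this says that $a\otimes[\mathrm{pt}]$ lifts to
$H_*(\cE_T)$, which proves (1). In (2), write $c=\partial a$ with
$a\in H_{n+1}(B,X)$. The image of $c$ in $H_n(\cE_T)$ is the boundary of
$\lambda(a\otimes[\mathrm{pt}])$, so it is zero.
\end{proof}

\section{Classes carried by sphere bundles}\label{sec-class}
\subsection{The classification}
The following theorem is proved in Section \ref{sec-proof}.

\begin{thm}\label{main}
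Let $X$ be a connected CW complex, and let $k,n\geq1$.
\begin{enumerate}[leftmargin=*]
\item If $k$ is odd, then
$R^k_n(X)=\ker\big(\rho_*\colon H_n(X)\to H_n(X_k)\big)$.
\item If $k$ is even, then
$R^k_n(X)=\im\big(p_{1*}-p_{2*}\colon H_n(X^{[2]})\to H_n(X)\big)$.
\end{enumerate}
Moreover, let $W$ be any real representation of $T$ of dimension $k+1$
with $\dim W^T\leq1$. Then $R^k_n(X)$ is spanned by $W$-linear cycles.
\end{thm}

For a manifold $M$ of dimension $n$ we have $H_n(M)=\QQ$. So
$R^k_n(M)\neq0$ if and only if a single $k$-ruled cycle has non-zero
degree. This gives the next two statements.

\begin{cor}\label{cor-manifold}
A manifold $M$ of dimension $n$ is dominated by an $S^k$-bundle, through
a map which is null-homotopic on the fibres, if and only if one of the
following holds:
\begin{enumerate}[leftmargin=*]
\item $k$ is odd and $M$ is rationally $k$-inessential;
\item $k$ is even and the two projections $M^{[2]}\to M$ induce different
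maps on $H_n$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor-connected}
Let $M$ be a manifold of positive dimension such that
$\pi_1(M),\dots,\pi_k(M)$ are finite. Then, for every $W$ as in Theorem
\ref{main}, $M$ is dominated by a bundle $P\times_TS(W)$.
\end{cor}
\begin{proof}
The universal cover of $M$ dominates $M$, so we may assume that $M$ is
simply connected. Then $M_k$ and $\Omega M_k$ are connected and
rationally acyclic. For odd $k$ we get $\rho_*[M]=0$. For even $k$, the
map $M^{[2]}\to M\times M$ has homotopy fibre $\Omega M_k$, so it is an
isomorphism on homology. A lift of $[M]\times[\mathrm{pt}]$ has images
$[M]$ and $0$ under the two projections. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Examples}
In the following examples nothing is assumed about the homotopy class of
the fibres. Non-orientable bundles are excluded too, since they can be
pulled back to a double cover of the base.

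\begin{ex}\label{ex-sharp}
The connectivity in Corollary \ref{cor-connected} is optimal. The
manifold $M=(S^k\times S^k)\#(S^k\times S^k)$ is $(k-1)$-connected and has
$b_k(M)=4$. By \eqref{gysin}, an $S^k$-bundle $E$ over a manifold of
dimension $k$ has $b_k(E)\leq2$. So $E$ does not dominate $M$.
\end{ex}

\begin{ex}\label{ex-even}
Let $k$ be even. We construct a $(k-1)$-connected, rationally
$k$-inessential manifold of dimension $5k$ which is dominated by no
$S^k$-bundle. Thus the criterion for odd $k$ does not extend to even $k$.

Let $u,v,a$ be the fundamental classes of the factors of
$K(\ZZ,k)\times K(\ZZ,k)\times K(\ZZ,2k)$. Let $K$ be the homotopy fibre
of the map to $K(\ZZ,3k)$ given by $av-u^3$. Then
$$H^*(K)=\QQ[u,v,a]/(av-u^3).$$
A basis of $H^{5k}(K)$ consists of the six quintic monomials in $u,v$,
together with $a^2u$ and $au^3=a^2v$. Consider the homology class which
takes the value $1$ on $a^2v$ and vanishes on the other basis elements.
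Rational framed bordism is rational homology, so a non-zero multiple of
this class is represented by a stably framed manifold $N\to K$. By
surgery below the middle dimension \cite[Theorem 1.2]{Wa}, we may assume
that this map is $(5k/2)$-connected. Then $N$ is $(k-1)$-connected and
$H^k(N)$ has basis $u,v$. Put
$$M=N\,\#\,(S^k\times S^{4k})\,\#\,(S^k\times S^{4k}).$$
The space $H^k(M)$ has a basis $u,v,w_1,w_2$ with $w_i\cdot H^k(M)=0$. So
all products of five elements of $H^k(M)$ vanish. The cohomology of
$M_k=K(\pi_k(M),k)$ is the polynomial ring on $H^k(M)$. Hence $M$ is
rationally $k$-inessential. On the other hand, $av=u^3$ and $a^2v\neq0$
in $H^*(M)$.

Suppose that $\pi\colon E\to Y$ is an oriented $S^k$-bundle and that
$f\colon E\to M$ has non-zero degree. Write
$H^*(E)=H^*(Y)\oplus H^*(Y)s$. After completing the square we may assume
that $s^2\in H^*(Y)$. For $y\in H^k(M)$ write
$f^*y=\alpha(y)+\gamma(y)s$, with $\gamma(y)\in\QQ$. Choose $w\neq0$ in
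the span of $w_1,w_2$ with $\gamma(w)=0$. Then $\alpha(w)=f^*w\neq0$, and
$$0=\pi_*f^*(wy)=\gamma(y)\alpha(w)\qquad\text{for all }y\in H^k(M).$$
So $\gamma=0$, and $f^*u$ and $f^*v$ lie in $H^*(Y)$. Write
$f^*a=a_0+a_1s$. The relation $av=u^3$ gives $a_1\,f^*v=0$. Therefore
$$\pi_*f^*(a^2v)=2a_0a_1\,f^*v=0 ,$$
which contradicts $\deg f\neq0$.
\end{ex}

\section{Proof of the classification}\label{sec-proof}
\subsection{Necessary conditions}
\begin{lemma}\label{descends}
Let $f\colon E\to X$ be a $k$-ruled cycle with projection
$\pi\colon E\to Y$. After a homotopy of $f$, we have
$\rho\circ f=h\circ\pi$ for some map $h\colon Y\to X_k$.
\end{lemma}
\begin{proof}
The mapping cylinder of $\pi$ is a disc bundle over $Y$. It is obtained
from $E$ by attaching one cell of dimension $k+1+p$ for each $p$-cell of
$Y$. The map $\rho\circ f$ extends over the cells with $p=0$, because $f$
is null-homotopic on the fibres. It extends over the other cells because
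$\pi_{k+p}(X_k)=0$ for $p>0$. So $\rho\circ f$ is homotopic to a map
$h\circ\pi$. Lift this homotopy through the fibration $\rho$.
\end{proof}

\begin{lemma}\label{necessary}
For a $k$-ruled cycle $f\colon E\to X$ we have $\rho_*f_*[E]=0$. If $k$
is even, then $f_*[E]\in\im(p_{1*}-p_{2*})$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{descends}, since
$\dim Y<\dim E$. By the same lemma, $f\times f$ defines a map
$E\times_YE\to X^{[2]}$. Let $\pi_1,\pi_2$ be the projections of
$E\times_YE$. For even $k$ the map $\pi_*$ on homology is surjective, so
there is a class $\beta\in H_*(E)$ with $\pi_*\beta=[Y]$. Put
$c=\pi_2^!\beta$. By \eqref{gysin} we have $\pi_{2*}c=0$. By naturality
of the transfer, $\pi_{1*}c=\pi^!\pi_*\beta=[E]$. So the image of $c$ in
$H_n(X^{[2]})$ is mapped to $f_*[E]$ by $p_{1*}-p_{2*}$.
\end{proof}

From now on we fix $W$ as in Theorem \ref{main}. We consider the space of
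\emph{vertical} spheres
$$\cM=\{\varphi\colon S(W)\to X\ :\ \rho\circ\varphi\text{ is constant}\}.$$
It is $T$-invariant. Its elements are null-homotopic, because the fibres
of $\rho$ are $k$-connected. We use the notation of \eqref{universal}.

\subsection{$k$ odd, spheres without poles}
Here $W^T=0$, so $W=V$ and $m=k$.

\begin{lemma}\label{odd}
If $c\in H_n(X)$ and $\rho_*c=0$, then $c=\ev_*\pi^!b$ for some
$b\in H_{n-k}(\cM_T)$.
\end{lemma}
\begin{proof}
The map $\cM\to X_k$ is the pull-back of the fibration
$\Map(S(V),X)\to\Map(S(V),X_k)$ to the constant maps. Its fibres are the
spaces $\Map(S(V),Z)$, where $Z$ is a fibre of $\rho$. So Assumptions
\ref{ass} hold. The constant maps give a map $X\to\cM$ with values in the
fixed point set. By Proposition \ref{fibrewise} (2), the image of $c$ in
$H_n(\cM_T)$ is zero.

Fix a point of $S(V)$ and a point of $ET$. Together with the constant
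maps they define a map $i\colon X\to\cS$ with $\ev\circ i=\mathrm{id}$.
We have just shown that $\pi_*i_*c=0$. By \eqref{gysin}, $i_*c=\pi^!b$
for some $b$. Applying $\ev_*$ gives the claim.
\end{proof}

\subsection{$k$ even, spheres with two poles}
Here $W=V\oplus\RR$. The sphere $S(W)$ is the one-point compactification
of $V$, with poles $0$ and $\infty$. Its equator $S(V)$ has dimension
$m=k-1$.

\begin{lemma}\label{even}
For every $c\in H_n(X^{[2]})$ there is a class $b\in H_{n-k}(\cM_T)$ such
that $p_{1*}c-p_{2*}c=\ev_*\pi^!b$.
\end{lemma}
\begin{proof}
Evaluation at the poles is a $T$-invariant map
$$q\colon\cM\longrightarrow X^{[2]},\qquad
q(\varphi)=(\varphi(0),\varphi(\infty)).$$
It is a fibration, because $\rho$ is a fibration and the inclusion of the
poles is a cofibration. Let $x_0,x_\infty$ be two points of a fibre $Z$
of $\rho$, and let $Z'$ be the space of paths in $Z$ from $x_0$ to
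$x_\infty$. The sphere $S(W)$ is the unreduced suspension of $S(V)$. So
restriction to the meridians identifies $q^{-1}(x_0,x_\infty)$
equivariantly with $\Map(S(V),Z')$. Since $Z$ is $k$-connected, $Z'$ is
$m$-connected. Thus $q$ satisfies Assumptions \ref{ass}. By Proposition
\ref{fibrewise} (1), $c$ lifts to a class $\tilde c\in H_n(\cM_T)$.

Put $b=e\cap\tilde c$. Let $x\in H^n(X)$ and $y=\ev^*x$. The restrictions
of $y$ to the two polar sections of $\cS$ are the pull-backs of $p_1^*x$
and $p_2^*x$. So Lemma \ref{poles} gives
$$\langle x,\,p_{1*}c-p_{2*}c\rangle
=\langle y_0-y_\infty,\tilde c\rangle
=\langle e\cdot\pi_*y,\tilde c\rangle
=\langle\pi_*y,b\rangle
=\langle x,\ev_*\pi^!b\rangle .$$
Since $x$ is arbitrary, the claim follows.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}
Denote by $C$ the subspace on the right hand side of (1) or (2),
according to the parity of $k$. Lemma \ref{necessary} gives
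$R^k_n(X)\subset C$. By Lemmas \ref{odd} and \ref{even}, every element of
$C$ has the form $\ev_*\pi^!b$. By Lemma \ref{realize} it is then a
combination of classes of $W$-linear $k$-ruled cycles. Hence
$C=R^k_n(X)$, and this space is spanned by $W$-linear cycles. \qed

\section{Applications}\label{sec-appl}
\subsection{Circle bundles}
\begin{cor}\label{cor-circle}
Every rationally inessential manifold $M$ of positive dimension is
dominated by a principal circle bundle. Suppose that no finite index
subgroup of $\pi_1(M)$ has a central element of infinite order. Then $M$
is dominated by a circle bundle only if it is rationally inessential.
\end{cor}
\begin{proof}
The first claim is Theorem \ref{main} (1) with $k=1$ and $W=\CC$.

For the second, let $f\colon E\to M$ have non-zero degree, where $E$ is a
circle bundle. We may assume that the bundle is oriented. The group
$G=f_*\pi_1(E)$ has finite index in $\pi_1(M)$. The fibre generates a
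central subgroup $C$ of $G$, which is finite by hypothesis. The map
$E\to B(G/C)$ is null-homotopic on the fibres, so it kills $[E]$ by Lemma
\ref{necessary}. The map $BG\to B(G/C)$ is an isomorphism on rational
homology. Hence $[E]$ vanishes in $H_*(BG)$, and so in
$H_*(B\pi_1(M))$. Since $\deg f\neq0$, the manifold $M$ is rationally
inessential.
\end{proof}

Similarly, take $k=3$ and let $W$ be the quaternions. Then $P\times_TS(W)$
is a principal $SU(2)$-bundle. So every rationally $3$-inessential
manifold is dominated by a manifold with a free action of $SU(2)$.

\subsection{Other fibres and Hamiltonian actions}
\begin{cor}
Let $F$ be a manifold of dimension $k>0$ with a circle action which has
an isolated fixed point; for instance, $F$ may be a complex projective
space or a complex flag manifold. Then every manifold $M$ of positive
dimension with $\pi_1(M),\dots,\pi_k(M)$ finite is dominated by a bundle
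$P\times_TF$.
\end{cor}
\begin{proof}
Let $V$ be the tangent representation at the isolated fixed point.
Collapsing the complement of an invariant ball gives an equivariant map
$F\to S(V\oplus\RR)$ of degree $\pm1$. So $P\times_TF$ dominates
$P\times_TS(V\oplus\RR)$. Now apply Corollary \ref{cor-connected}.
\end{proof}

Fine and Panov \cite{FP} proved that every manifold of even dimension is
dominated by a closed symplectic manifold. Under a connectivity
assumption we can add a symmetry.

\begin{cor}\label{cor-ham}
Let $M$ be a manifold of positive even dimension with $\pi_1(M)$ and
$\pi_2(M)$ finite. Then $M$ is dominated by a closed symplectic manifold
with a non-trivial Hamiltonian circle action.
\end{cor}
\begin{proof}
By Corollary \ref{cor-connected}, $M$ is dominated by a bundle
$E=P\times_TS(\CC\oplus\RR)$ over a manifold $Y$ of even dimension. By
\cite{FP} we may pull it back along a map of non-zero degree, and so
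assume that $Y$ has a symplectic form $\omega$. Let $\theta$ be a
connection form on $P$. For small $\varepsilon>0$, the form
$\omega+d(t\theta)$ is symplectic on
$P\times(-2\varepsilon,2\varepsilon)$, and the circle action is
Hamiltonian with moment map $\pm t$. The symplectic cut \cite{Le} at
$t=\pm\varepsilon$ is diffeomorphic to $E$ and inherits this action.
\end{proof}

\subsection{Functorial semi-norms}
A \emph{functorial semi-norm} in degree $n$ assigns a semi-norm to
$H_n(X;\RR)$ for each space $X$, in such a way that continuous maps do
not increase it. Gromov asked whether such semi-norms vanish on simply
connected spaces in positive degree \cite[5.35]{Gr}. Crowley and L\"oh
\cite{CL} showed that this fails if infinite values are allowed. The
following gives a positive answer, finite or not, for every semi-norm
which vanishes on circle bundles.

\begin{cor}
Let $n\geq1$. Suppose that a functorial semi-norm in degree $n$ vanishes
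on the fundamental classes of all principal circle bundles of dimension
$n$. Then, for every connected CW complex $X$, it vanishes on the kernel
of $H_n(X;\RR)\to H_n(B\pi_1(X);\RR)$. In particular it vanishes on
simply connected spaces.
\end{cor}
\begin{proof}
By Theorem \ref{main} (1), the kernel is spanned over $\RR$ by images of
such fundamental classes. Apply functoriality and the triangle
inequality. The last claim follows by CW approximation.
\end{proof}

This applies, for instance, to every functorial semi-norm which is
bounded on fundamental classes by a multiple of the minimal volume.
Indeed, manifolds with a free circle action have minimal volume zero
\cite{GrV}.

\begin{rem}
We do not classify dominations whose fibres are not null-homotopic,
except as in Corollary \ref{cor-circle} and in the two examples. We also
do not know whether Corollary \ref{cor-ham} holds for all simply
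connected manifolds of even dimension. Examples \ref{ex-sharp} and
\ref{ex-even} show that $S^2$-bundles alone cannot prove this.
\end{rem}

\appendix
\section{The model of the space of spheres}
We prove Lemma \ref{model}, with the notation of Subsection
\ref{sub-model}. We use the standard correspondence between relative
Sullivan algebras and fibrations \cite[\S\S15, 17]{FHT}.

Adjoin to $\cA$ a generator $s$ of degree $m$ with $Ds=e$, and define
$$\psi\colon\Lambda U\longrightarrow\cA\otimes\Lambda(s),\qquad
\psi(a)=a+s\,\sigma a .$$
This map is multiplicative, because $s$ and $\sigma$ are odd. It commutes
with the differentials, since
$$D\psi(a)=da-e\,\sigma a+e\,\sigma a-s\,d\sigma a=da+s\,\sigma da
=\psi(da).$$

The inclusion $\QQ[z]\to\cA$ is a relative Sullivan algebra of finite
type with generators in positive degrees. To see this, order the
generators by the degree of $u$, and place $\bar u$ before $u$. Realize
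this inclusion as a fibration over $K(\QQ,2)$ and pull it back to $BT$.
We obtain a fibration $Y\to BT$ with model $\QQ[z]\to\cA$. Let $P\to Y$
be the corresponding principal $T$-bundle. The space $P$ is the homotopy
fibre of $Y\to BT$, so it has model $(\Lambda(U\oplus\bar U),d)$.

The sphere bundle $P\times_TS$ over $Y$ has Euler class $e$, so it has
model $\cA\otimes\Lambda(s)$. Hence $\psi$ is realized by a map
$P\times_TS\to Z_\QQ$ to the rationalization of $Z$. Its adjoint is a
$T$-equivariant map
$$\alpha\colon P\longrightarrow\Map(S,Z_\QQ).$$
The composition $P\times S\to P\times_TS\to Z_\QQ$ is modelled by the
reduction of $\psi$ modulo $z$, that is, by
$$\Lambda U\longrightarrow\Lambda(U\oplus\bar U)\otimes\Lambda(s),
\qquad u\longmapsto u+s\bar u .$$
Since $Z$ is $m$-connected, this is the Sullivan--Haefliger model
\cite{Ha} of the evaluation map $\Map(S,Z_\QQ)\times S\to Z_\QQ$. Thus
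$\alpha$ is a rational homology equivalence. Explicitly, on homotopy
groups it identifies the dual of $U^i\oplus\bar U^i$ with
$\pi_i(Z_\QQ)\oplus\pi_{i+m}(Z_\QQ)$.

The equivariant map $\Map(S,Z)\to\Map(S,Z_\QQ)$ is also a rational
homology equivalence. This follows by comparing the fibration
$\Omega^mZ\to\Map(S,Z)\to Z$ with the corresponding one for $Z_\QQ$.
Passing to Borel constructions, we obtain rational homology equivalences
over $BT$,
$$Y\simeq P_T\longrightarrow\Map(S,Z_\QQ)_T\longleftarrow\Map(S,Z)_T ,$$
and the lemma follows. \qed

\begin{thebibliography}{99}
\bibitem{AL} M.~Arkowitz and G.~Lupton, Rational obstruction theory and
rational homotopy sets, \emph{Math. Z.} 235 (2000), 525--539.
\bibitem{CL} D.~Crowley and C.~L\"oh, Functorial semi-norms on singular
homology and (in)flexible manifolds, \emph{Algebr. Geom. Topol.} 15
(2015), 1453--1499.
\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational
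homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.
\bibitem{FP} J.~Fine and D.~Panov, Symplectic domination, \emph{Bull.
Lond. Math. Soc.} 53 (2021), 100--103.
\bibitem{Go} T.~G.~Goodwillie, Cyclic homology, derivations, and the free
loopspace, \emph{Topology} 24 (1985), 187--215.
\bibitem{GrV} M.~Gromov, Volume and bounded cohomology, \emph{Publ. Math.
IH\'ES} 56 (1982), 5--99.
\bibitem{Gr} M.~Gromov, \emph{Metric structures for Riemannian and
non-Riemannian spaces}, Progress in Mathematics 152, Birkh\"auser, 1999.
\bibitem{Ha} A.~Haefliger, Rational homotopy of the space of sections of
a nilpotent bundle, \emph{Trans. Amer. Math. Soc.} 273 (1982), 609--620.
\bibitem{KL} D.~Kotschick and C.~L\"oh, Fundamental classes not
representable by products, \emph{J. Lond. Math. Soc.} 79 (2009),
545--561.
\bibitem{KN} D.~Kotschick and C.~Neofytidis, On three-manifolds dominated
by circle bundles, \emph{Math. Z.} 274 (2013), 21--32.
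\bibitem{Le} E.~Lerman, Symplectic cuts, \emph{Math. Res. Lett.} 2
(1995), 247--258.
\bibitem{Ne} C.~Neofytidis, Branched coverings of simply connected
manifolds, \emph{Topology Appl.} 178 (2014), 360--371.
\bibitem{Th} R.~Thom, Quelques propri\'et\'es globales des vari\'et\'es
diff\'erentiables, \emph{Comment. Math. Helv.} 28 (1954), 17--86.
\bibitem{VB} M.~Vigu\'e-Poirrier and D.~Burghelea, A model for cyclic
homology and algebraic $K$-theory of $1$-connected topological spaces,
\emph{J. Differential Geom.} 22 (1985), 243--253.
\bibitem{Wa} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, second
edition, American Mathematical Society, 1999.
\bibitem{Zha} J.~Zhao, \emph{Periodic symplectic cohomologies and
obstructions to exact Lagrangian immersions}, Ph.D. thesis, Columbia
University, 2016.
\bibitem{Zho} Z.~Zhou, Symplectic fillings of asymptotically dynamically
convex manifolds II -- $k$-dilations, arXiv:1910.06132.
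\end{thebibliography}
\end{document}
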